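# Which Jacobi forms are genera of holomorphic vector bundles?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gritsenko proved that the modified Witten genus of a holomorphic vector bundle over a compact complex manifold is, up to a theta factor, a weak Jacobi form. We prove the converse over $\mathbb Z$ in every positive dimension and rank. We then find exactly which integral weak Jacobi forms come from bundles with $c_1(E)=0$ and $p_1(E)=p_1(M)$, whose genus needs no automorphic correction. In each positive dimension and each rank these forms make up a subgroup of index $1$ or $3$, and all of them occur on projective manifolds. Manifolds are not assumed to be connected.

## Introduction

Let $E$ be a holomorphic vector bundle of rank $r$ over a compact complex manifold $M$ of dimension $d$. The main theorem of [G] says that the modified Witten genus $\chi(M,E)$, multiplied by $(\vartheta/\eta)^{d-r}$, is a weak Jacobi form of weight $0$ and index $d/2$. We determine which forms with integral Fourier coefficients arise in this way. With no condition on the bundle all of them do, already for line bundles (Theorem 1.2).

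The problem is harder for *anomaly-free* pairs, that is, when
$$c_1(E)=0,\qquad p_1(E)=p_1(M)\qquad\text{in }H^*(M,\mathbb Z).$$
Then the correction factors of [G] disappear, and $\chi(M,E)$ is the partition function of a $(0,2)$-sigma model. The function $Z(M,E)=\eta^{2(d-r)}\chi(M,E)$ is a weak Jacobi form of weight $d-r$ and index $r/2$. Questions 1–4 of [G, §2] ask for anomaly-free holomorphic bundles with several prescribed genera.

The ring $J$ of integral weak Jacobi forms has fourteen generators [G], [GW]. Three of them are $a=\phi_{-1,1/2}$, $b=\phi_{0,3/2}$ and $\Delta$. Let $\mathfrak a$ be the ideal generated by $3$ and the other eleven. Our main result (Theorem 1.3) is that, for $d\ge1$, *an integral form is the genus $Z(M,E)$ of an anomaly-free pair if and only if it lies in*
$$\mathcal S=\mathfrak a+\mathbb Z[a,\ b,\ a^2\Delta,\ \Delta^3].$$
One can always take $M$ projective. In particular, every weakly holomorphic Jacobi form of weight $0$ with integral coefficients is a partition function $\chi(M,E)$, and the bundles in Questions 1–4 exist. As in Milnor's theorem on algebraic representatives of cobordism classes, our manifolds may be disconnected. They need not be spin.

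The closest earlier results concern smooth manifolds. Totaro [T] showed that the elliptic genus maps $SU$-bordism onto the forms of weight $0$ after inverting $2$, and Bauer and Yamashita [BY] found its image over $\mathbb Z$. The Witten genera of string manifolds were determined by Hopkins–Mahowald and Devalapurkar [H], [D]. Topological Jacobi forms [BM], [LY] give necessary conditions in every index, and the obstruction in §5 is of that kind. Our contribution is the existence statement, in all weights and indices and in the holomorphic category.

The standard projective examples with $p_1=0$ have zero Witten genus, by a residue argument of Landweber and Stong (see [CH]). In §3 we overcome this by constructing coverings of degree prime to a given prime which change $p_1$ in either direction. They realize the traces of Jacobi forms of level $2$ described in §2. In §4 we obtain $a^2\Delta$ and $\Delta^3$ from a resolution of a cyclic cube $N^3/(\mathbb Z/3)$.

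## §1. The range of the modified Witten genus

Put $q=e^{2\pi i\tau}$, $w=2\pi iz$ and $y=e^w$. Let $\sigma$ and $\wp$ be the Weierstrass functions of the lattice $2\pi i(\mathbb Z\tau+\mathbb Z)$. Then $\wp'^2=4\wp^3-g_2\wp-g_3$ with $g_2=E_4/12$ and $g_3=-E_6/216$, and
$$\wp'(x)=-\frac{\sigma(2x)}{\sigma(x)^4},\qquad \sigma(x+x')\sigma(x-x')=\sigma(x)^2\sigma(x')^2\bigl(\wp(x')-\wp(x)\bigr).\tag{1.1}$$
For a virtual bundle $F$, let $s_k(F)$ be the $k$-th power sum of its Chern roots $x_i$, so that $p_1=s_2$. Put
$$W(F)=\prod_i\frac{x_i}{\sigma(x_i)}=\exp\Bigl(\frac{E_4\,s_4(F)}{2880}-\frac{E_6\,s_6(F)}{181440}+\cdots\Bigr),$$
$$P(x)=\frac{\sigma(w+x)}{\sigma(w)}\,e^{-x\sigma'(w)/\sigma(w)}=\exp\Bigl(-\sum_{n\ge2}\wp^{(n-2)}(w)\frac{x^n}{n!}\Bigr).$$
In terms of the odd Jacobi theta-series $\vartheta$ we have
$$a=\vartheta/\eta^3,\qquad b=\vartheta(\tau,2z)/\vartheta(\tau,z)=-a^3\wp'(w),\qquad \phi_{0,1}=12a^2\wp(w).$$
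We take formula (1.8) of [G] as the definition of the genus.

**Definition 1.1.** If $x_1,\dots,x_r$ are the Chern roots of $E$, then
$$Z(M,E)=\eta^{2(d-r)}\chi(M,E)=a^r\int_MW(T_M)\prod_{i=1}^rP(x_i).$$

We say that a Jacobi form has *type* $(d,r)$ if it has weight $d-r$ and index $r/2$. If $c_1(E)=0$, the exponential factors in $P$ cancel. So $Z(M,E)$ has no poles, and it is an element of $J\otimes\mathbb Q$ of type $(d,r)$. By [GW, §3.4],
$$J=\mathbb Z[a,b,\Delta,\ E_4,E_6,E_{4,1},E_{4,2},E_{4,3},E_{6,1},E_{6,2},F_{6,3},\phi_{0,1},\phi_{0,2},\phi_{0,4}].$$
Here the Eisenstein–Jacobi series $E_{k,m}$ have $q^0$-term $1$, and
$$\begin{aligned}
24\phi_{0,2}&=\phi_{0,1}^2-E_4a^4,& 4\phi_{0,4}&=\phi_{0,1}b^2-\phi_{0,2}^2,\\
12E_{4,1}&=E_4\phi_{0,1}-E_6a^2,& 12E_{6,1}&=E_6\phi_{0,1}-E_4^2a^2,\\
12E_{4,2}&=E_{4,1}\phi_{0,1}-E_{6,1}a^2,& 12E_{6,2}&=E_{6,1}\phi_{0,1}-E_4E_{4,1}a^2,\\
2E_{4,3}&=E_{4,1}\phi_{0,2}-E_4b^2,& 2F_{6,3}&=E_{6,1}\phi_{0,2}-E_6b^2.
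\end{aligned}\tag{1.2}$$
The subring of weight $0$ is generated by $\phi_{0,1}$, $b$, $\phi_{0,2}$, $\phi_{0,4}$.

**Theorem 1.2.** *Let $d,r\ge1$. Every $\Phi\in J$ of weight $0$ and index $d/2$ equals $\chi(M,E)(\vartheta/\eta)^{d-r}$ for a holomorphic bundle $E$ of rank $r$ over a projective manifold $M$ of dimension $d$.*

Call a monomial $a^ib^j\Delta^k$ *exceptional* if it is not a product of factors $a,b,a^2\Delta,\Delta^3$. This means that
$$k\equiv1 \bmod 3,\ \ i\le1,\qquad\text{or}\qquad k\equiv2\bmod3,\ \ i\le3.$$
Its type is $(3j+12k,\,3j+i)$. Since its weight $12k-i$ determines $i$ and $k$, each type contains at most one exceptional monomial.

**Theorem 1.3.** *Let $d\ge1$ and $r\ge0$. For $\phi\in J$ of type $(d,r)$ the following are equivalent.*

1. *$\phi=Z(M,E)$ for an anomaly-free holomorphic bundle over a compact complex manifold.*
2. *The same holds with $M$ projective.*
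3. *$\phi\in\mathcal S$.*

*These forms make up a subgroup of index $3$ if there is an exceptional monomial of type $(d,r)$. Otherwise every $\phi$ occurs. In particular, every $\phi$ occurs if $3\nmid d$ or $d-r\le10$.*

By the index theorem, the genus of an anomaly-free pair lies in $J[\frac12]$. So Theorem 1.3 also determines the whole range of the genus after inverting $2$. Its proof occupies §§2–5.

**Corollary 1.4.** *Every weakly holomorphic Jacobi form $\psi$ of weight $0$ and index $r/2$ with integral Fourier coefficients equals $\chi(M,E)$ for an anomaly-free holomorphic bundle of rank $r$ over a projective manifold.*

*Proof.* If $k$ is a large multiple of $3$, then $\Delta^k\psi\in J$. No exceptional monomial has weight $12k$. ∎

**Examples.** For an anomaly-free pair with $d$ even, the expansion of [G, Definition 1.1] shows that the $q^0$-term of $Z$ is $\sum_j(-1)^j\hat A(M,\wedge^jE)\,y^{r/2-j}$. If $r=2$, the coefficient of $q^1y^0$ in $q^{(d-2)/12}\chi$ is $-2\hat A(M,E)-2\hat A(M,E\otimes T_M)$. Hence the forms in the table have the invariants requested in Questions 1–4 of [G]. All of them occur, by Theorem 1.3. In each case $\hat A(M,\wedge^jE)=0$ for $j<r/2$.

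| Question | $(d,r)$ | $Z(M,E)$ | $\hat A(M,\wedge^{r/2}E)$ | $\hat A(M,E\otimes T_M)$ |
|---|---|---|---|---|
| 1 | $(6,2),(8,4),(10,6)$ | $2E_{4,1},\ -2E_{4,2},\ 2E_{4,3}$ | $-2$ | not prescribed |
| 2 | $(12,2)$ | $a^2\Delta$ | $0$ | $1$ |
| 3 | $(14,2)$ | $2\Delta\phi_{0,1}$ | $0$ | $-10$ |
| 4 | $(14,2)$ | $2E_4^2E_{4,1}-112\Delta\phi_{0,1}$ | $-2$ | $-68$ |

*Proof of Theorem 1.2.* We take $E=L\oplus\mathcal O^{r-1}$. We must write $\Phi/a^d$ as $\int_MW(T_M)P(c_1(L))$.

Let $\Lambda$ be the ring of values of the genus $\int W$ on complex cobordism. It contains $\lambda_n=\int_{\mathbb P^n}W=\operatorname{Res}_0\sigma^{-n-1}dx$, in particular $\lambda_4=g_2/48$ and $\lambda_6=g_3/120$. Since $dx/d\sigma=\sum\lambda_n\sigma^n$, the ring $\Lambda((\sigma))$ is stable under $d/dx$. It therefore contains $\wp=-(\sigma'/\sigma)'$.

The function $\Psi=P/\sigma$ is Hermite's solution of the Lamé equation $\Psi''=(2\wp(x)+\wp(w))\Psi$. Its use in the theory of genera goes back to Krichever [Kr]. Put
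$$\beta_n=\int_{\mathbb P^n}W\cdot P(c_1\mathcal O(1))=\operatorname{Res}_0\Psi\sigma^{-n}dx,\qquad 
\mathcal N=\sum_n\Lambda\beta_n=\{\operatorname{Res}_0\Psi G\,dx: G\in\Lambda((\sigma))\}.$$
Integration by parts gives $\wp(w)\operatorname{Res}_0\Psi G\,dx=\operatorname{Res}_0\Psi\,(G''-2\wp G)\,dx$. So $\mathcal N$ is a module over $\Lambda[\wp(w)]$. It contains $\beta_0=1$ and $\beta_3=-\wp'(w)/6$, hence the ring $\Lambda[\wp(w),\wp'(w)]$. Up to powers of $a$, the four generators of weight $0$ are
$$12\wp,\qquad -\wp',\qquad 6\wp^2-g_2/2,\qquad 3\wp\wp'^2-(3\wp^2-g_2/4)^2 .$$
Therefore $\Phi/a^d=\sum_{n\le d}\mu_n\beta_n$, where $\mu_n\in\Lambda$ has weight $d-n$.

By Milnor's theorem [St, Ch. VII], each $\mu_n$ with $n<d$ is the genus of a projective manifold. This finishes the proof if the integer $\mu_d$ is non-negative. The pairs $(\mathbb P^n,\mathcal O(1))$ form a basis of $MU_*(\mathbb P^\infty)$ over $MU_*$. So the pair $((\mathbb P^1)^d,\mathcal O(-1,1,\dots,1))$ gives an element of $\mathcal N$ in which $\beta_d$ has coefficient $-d!$. Subtracting a positive multiple of it reduces us to the case $\mu_d\ge0$. ∎

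## §2. Integral Jacobi forms as traces from level two

Let $e$ be one of the three values $e_1,e_2,e_3$ of $\wp$ at the half-periods. Put
$$A=3e^2-g_2/4,\qquad B=12e,\qquad U=a^2(\wp(w)-e).$$
For an expression in $e$, we write $\operatorname{Tr}$ for the sum of its three values. Let $\mathfrak t\subset J\otimes\mathbb Q$ be the group of traces of the polynomials in $A,B,U,a,b$ with integer coefficients.

**Lemma 2.1.** $\mathfrak a\subset\mathfrak t$.

*Proof.* Put $C=AB^2-96A^2$. The relations (1.2) give the following identities for each of the three choices of $e$. We omit the powers of $a$, which are determined by the index.
$$\begin{gathered}
E_4=B^2-48A,\qquad E_6=B^3-72AB,\qquad \Delta=A^2(B^2-64A),\\
\phi_{0,1}=12U+B,\qquad \phi_{0,2}=6U^2+BU+2A,\qquad \phi_{0,4}=3U^4+BU^3+6AU^2-A^2,\\
E_{4,1}=E_4U+2AB,\qquad E_{4,2}=E_4U^2+4ABU+16A^2,\qquad E_{4,3}=E_4(U^3-AU)+AB\phi_{0,2},\\
E_{6,1}=E_6U+2C,\qquad E_{6,2}=E_6U^2+4CU-8A^2B,\qquad F_{6,3}=E_6(U^3-AU)+C\phi_{0,2}.
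\end{gathered}$$
So $\mathfrak t$ is a $J$-module. It contains $3=\operatorname{Tr}1$. It is therefore enough to show that $\mathfrak t$ contains each of the eleven generators multiplied by some power of $2$.

We have $\phi_{0,1}=4\operatorname{Tr}U$ and $\phi_{0,2}=\phi_{0,1}^2/16-\operatorname{Tr}U^2$.

At $q=0$ the three values of $e$ are $-\frac16,\frac1{12},\frac1{12}$. The last two give $A=0$. The first gives $A=\frac1{16}$, $B=-2$ and $8U+a^2B=8$. A form of type $(d,r)$ with $d<12$ is determined by its $q^0$-term: if that term vanishes, we can divide by $\Delta$, and there are no non-zero forms with $d<0$. Hence, with $E_{k,0}=E_k$,
$$16\operatorname{Tr}A(8U+a^2B)^m=8^mE_{4,m}\quad(m\le3),\qquad -8\operatorname{Tr}AB(8U+a^2B)^m=8^mE_{6,m}\quad(m\le2).$$
The remaining generators $\phi_{0,4}$ and $F_{6,3}$ are covered by (1.2). ∎

## §3. Coverings which cancel the anomaly

From now on a *variety* is a smooth projective equidimensional complex variety. Let $\mathcal R\subset J\otimes\mathbb Q$ be the group generated by the genera of anomaly-free holomorphic bundles over varieties. Products of pairs make $\mathcal R$ a ring. In each type it is a finitely generated group, because Chern numbers are integers. Thus $\mathcal R_{(p)}=\mathcal R\otimes\mathbb Z_{(p)}$ is $p$-adically closed in each type.

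A *covering* is a morphism $f:Y\to X$ of varieties of equal dimension which has the same positive degree over every component of $X$. It need not be finite. We put $T_f=T_Y-f^*T_X$ and omit pull-backs from the notation. A divisor class is *free* if it is the class of a globally generated line bundle. Such a class defines a morphism $X\to\mathbb P^n$ for every $n\ge\dim X$. The letters $t_i$ denote pull-backs of the point class of $\mathbb P^1$.

Let $f:Y\to\Pi$ be a covering of a homogeneous variety, and let $g:X\to\Pi$ be a morphism. After a general translation, $f$ is transversal to $g$ [Kl]. The *induced covering* $\pi:X\times_\Pi Y\to X$ then has the same degree as $f$, and $T_\pi$ is the pull-back of $T_f$. Moreover $\pi_*\beta=g^*f_*\beta$ for $\beta\in H^*(Y,\mathbb Z)$.

We use three constructions.

**(F)** Let $\ell$ be free, $m\ge2$ and $j>\dim X$. As in [BG], induce along $\ell$ the self-map of $\mathbb P^{jm^2-1}$ which raises the coordinates to the $m$-th power. The degree is a power of $m$, and $p_1(T_\pi)=-j(m^2-1)\ell^2$.

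**(K)** For each $m\ge2$ there is a covering $S\to\mathbb P^1\times\mathbb P^1$ of degree a power of $m$ with $p_1(S)=\gamma\,t_1t_2$, where $\gamma$ is a positive integer. Indeed, Kodaira [Ko] constructed a connected $m$-sheeted covering $S_0$ of a product of two curves with $\gamma=\int p_1(S_0)>0$. Map both curves to $\mathbb P^1$ with degrees that are powers of $m$, and let $n$ be the degree of $S_0\to\mathbb P^1\times\mathbb P^1$. Take for $S$ the fibre product of $n$ general translates of $S_0$. The required equality holds rationally, and $H^4(S,\mathbb Z)$ has no torsion.

**(B)** Let $u,v$ be free. Blow up the intersection of two general divisors of these classes. The result is a hypersurface in $\mathbb P(\mathcal O(u)\oplus\mathcal O(v))$, and the exceptional class $\epsilon$ satisfies
$$(u-\epsilon)(v-\epsilon)=0,\qquad s_k(T_\pi)=(u-\epsilon)^k+(v-\epsilon)^k+\epsilon^k-u^k-v^k .$$
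In particular $p_1(T_\pi)=\epsilon(u+v)-3uv$.

Construction (F) only subtracts squares. To add a square $\ell^2$, we need a relation in $H^4$. Call a divisor class $\ell$ *balanced* if $\ell^2+\ell_1^2+\dots+\ell_k^2=0$ in $H^4(X,\mathbb Q)$ for some rational divisor classes $\ell_i$. By the parallelogram law the balanced classes form a group. This group is saturated and stable under pull-back. Let $Q(X)\subset H^4(X,\mathbb Z)$ be the group generated by the squares of balanced classes. It contains $2uv$ for balanced $u,v$.

Call $X$ *balanced* if it has a balanced ample class. If $u,v$ are balanced and $(\ell-u)(\ell-v)=0$, then $(2\ell-u-v)^2=(u-v)^2$, so $\ell$ is balanced. Thus the class of balanced varieties is closed under forming $\mathbb P(\mathcal O(u)\oplus\mathcal O(v))$ and under (B), for balanced $u,v$. It is also closed under products, and a variety finite over a balanced one is balanced.

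Fix a prime $p$. Put $m=2$ if $p$ is odd and $m=3$ if $p=2$. Put $\nu=m^2-1$, and let $h$ be the hyperplane class.

**Lemma 3.1.** *For every $n$ there is a covering $f:X\to\mathbb P^n$ of degree prime to $p$ such that $X$ and $h$ are balanced and $p_1(T_f)\in\nu Q(X)$.*

*Proof.* The statement passes to smaller $n$ by restriction to a general linear subspace. To increase $n$ we use joins. Let $X_1\to\mathbb P^k$ and $X_2\to\mathbb P^l$ be coverings with hyperplane classes $u,v$. The bundle of lines $X=\mathbb P(\mathcal O(-u)\oplus\mathcal O(-v))$ over $X_1\times X_2$ covers $\mathbb P^{k+l+1}$, with degree the product of the two degrees. On $X$ we have
$$(h-u)(h-v)=0,\qquad p_1(X)=p_1(X_1)+p_1(X_2)+(h-u)^2+(h-v)^2.\tag{3.1}$$

Let $p=2$. Repeated joins with a point give a covering of degree $1$ with $X$ and $h$ balanced and $p_1(T_f)\in Q(X)$. For a balanced $\ell$, apply (B) with $u,v=\pm\ell+16H$, where $H$ is balanced and sufficiently ample. This adds $3\ell^2$ to $p_1(T_f)$ modulo $8Q$. Finitely many such steps bring $p_1(T_f)$ into $8Q$.

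Let $p$ be odd. We first treat $n=4$. The standard classes $x_1,\dots,x_4$ on the flag variety of $\mathbb C^4$ satisfy $\sum x_i=\sum x_i^2=0$. So all its divisor classes are balanced, and $p_1=\sum_{i<j}(x_i-x_j)^2=0$. It is a $\mathbb P^1\times\mathbb P^1$-bundle over the quadric $Gr(2,4)$, which covers $\mathbb P^4$ twice with $h=x_1+x_2$. Let $X$ be the intersection of general divisors of the free classes $x_1-x_2+3h$ and $x_3-x_4+3h$. It covers $\mathbb P^4$ with degree $8$. Modulo $3Q$,
$$p_1(X)\equiv-(x_1-x_2)^2-(x_3-x_4)^2=2h^2\equiv p_1(\mathbb P^4).$$

Now suppose that the lemma holds for some $k\ge4$ with $k\equiv1\bmod3$, and join this covering with itself. By (3.1), modulo $3Q$,
$$p_1(T_f)\equiv(k+2)(u^2+v^2)-2h(kh+u+v)\equiv-2h(kh+u+v).$$
Induce $f$ along the self-map of $\mathbb P^{2k+1}$ which cubes the coordinates. The new variety is finite over the old one, and the old $h$ is three times the new one. This proves the lemma for $2k+1$, hence for $k+3$. ∎

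**Proposition 3.2.** *For every $n$ and either sign there is a covering $f:Y\to\mathbb P^n$ of degree prime to $p$ with $p_1(T_f)=\pm\nu h^2$ in $H^4(Y,\mathbb Z)$.*

*Proof.* Take $X$ from Lemma 3.1 and a balanced very ample class $H$. Let $X'\subset X\times(\mathbb P^1)^{2n+1}$ be the intersection of general divisors of the classes $t_i+\nu H$. It has degree $1$ over $X$. Since $(t_i+\nu H)^2\in\nu Q$, it still satisfies Lemma 3.1.

Each of these divisors is a general pencil on $X$. It is one condition on a pencil that two given distinct points lie on a common member, and pairs of points depend on $2n$ parameters. So $X'\to(\mathbb P^1)^{2n+1}$ is injective, and $t=\sum t_i$ is ample on $X'$.

Let $\mathcal G\subset H^4(X',\mathbb Z)$ be the monoid generated by the classes $\gamma t_it_{i'}$ and by the classes $-j\nu\ell^2$ with $\ell$ free and $j>n$. By (K) and (F), each element of $\mathcal G$ is $p_1(T_\pi)$ for a covering of $X'$ whose degree is a power of $m$. It suffices to prove that $\nu Q(X')\subset\mathcal G$.

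For any divisor class $\ell$ and large $k$, the classes $kt\pm\ell$ are free, and
$$-2\ell^2=2k^2t^2-(kt+\ell)^2-(kt-\ell)^2 .$$
So $\mathcal G$ contains a positive multiple of $-\ell^2$. If $\ell$ is balanced, it follows that $\mathcal G$ also contains a positive multiple of $\ell^2$. The monoid $\{j\in\mathbb Z:j\ell^2\in\mathcal G\}$ is then a group. If $\ell$ is also free, this group contains $j\nu$ for all $j>n$, hence $\nu\mathbb Z$. Finally, the squares of free balanced classes generate $Q(X')$, because $(u-v)^2=2u^2+2v^2-(u+v)^2$. ∎

For a divisor class $\ell$ put $\delta(\ell)=\mathcal O(2\ell)-\mathcal O(\ell)$, so that $p_1(\delta(\ell))=3\ell^2$. A *correction* is an integral linear combination of such virtual bundles. These are classes of the form $(\psi^2-1)F$, as in the Adams conjecture. For a correction $\xi$, define $Z(X,E;\xi)$ by Definition 1.1 with $T_X+\xi$ in place of $T_X$.

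**Proposition 3.3.** *Let $E$ be a holomorphic bundle over a variety $X$ with $c_1(E)=0$. Let $\xi$ be a correction with $p_1(T_X+\xi)=p_1(E)$ in $H^4(X,\mathbb Z)$. Then for each prime $p$ there is a sequence of coverings $\pi:M\to X$ of degree prime to $p$ such that $(M,E)$ is anomaly-free and*
$$(\deg\pi)^{-1}\pi_*W(T_M)\longrightarrow W(T_X+\xi)\qquad p\text{-adically}.$$
*Consequently $Z(X,E;\xi)\in\mathcal R$.*

*Proof.* Write $\xi=\sum n_i\delta(\ell_i)$. Fix $N$ and put $K=\nu p^{2N}$. Choose $n_i'\ge0$ congruent to $n_i$ modulo $K$. For each $i$ apply (B) $n_i'$ times with $u,v=\pm\ell_i+2KH$, where $H$ is sufficiently ample on $X$.

At each step $(u-\epsilon)^{2k}+(v-\epsilon)^{2k}=(u-v)^{2k}$ and $\epsilon^2\equiv\ell_i^2\bmod K$. Hence
$$s_{2k}(T_\pi)\equiv s_{2k}(\delta(\ell_i))\bmod K,\qquad p_1(T_\pi)=3\ell_i^2+4K\epsilon H-12K^2H^2 .$$
On the resulting variety $X'$ we therefore have $p_1(X')-p_1(E)=K\sum\pm u_j^2$ with free classes $u_j$. Cancel each term $\pm\nu(p^Nu_j)^2$ by inducing a covering from Proposition 3.2 along the class $p^Nu_j$. This gives an anomaly-free pair $(M,E)$.

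For each of these last coverings, the push-forward of a non-constant monomial in the classes $s_k(T_\pi)$ is a multiple of $p^Nu_j$. So for every integral polynomial $s$ in $s_2,s_4,\dots$, the composite $\pi:M\to X$ satisfies
$$\pi_*s(T_M)\equiv\deg\pi\cdot s(T_X+\xi)\bmod p^N .$$
This proves the convergence. Hence $Z(X,E;\xi)\in\mathcal R_{(p)}$ for every $p$, which gives the last claim. ∎

**Lemma 3.4.** *For $i,j,k\ge0$ there are a variety $X$ of dimension $2i+4j+2k$, a divisor class $\ell$ and a correction $\xi$ such that $p_1(T_X+\xi)=2k\ell^2$ and*
$$\int_XW(T_X+\xi)\,\sigma(\ell)^{2k}F(\wp(\ell))=\operatorname{Tr}\bigl(A^jB^iF(e)\bigr)$$
*for every polynomial $F$ of degree at most $k$.*

*Proof.* On $(\mathbb P^1)^{j+1+2i}$, let $u_0,\dots,u_j$ be the point classes of the first $j+1$ factors. Group the other factors in pairs, and let $u_{j+1},\dots,u_{j+i}$ be the sums of the two point classes in each pair. Consider the bundle of lines in $\bigoplus_s\mathcal O(-u_s)^{\oplus3}\oplus\mathcal O^{\oplus2k}$. The class $\ell=c_1\mathcal O(1)$ on it is free. Let $X$ be the intersection of $3i+3$ general divisors of this class, and put
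$$\xi=(i+1)\delta(\ell)-\sum_s\delta(\ell-u_s).$$
Since $p_1(X)=3\sum(\ell-u_s)^2+(2k-3i-3)\ell^2$, the condition on $p_1$ holds.

Put $R=-\wp'/2$. By (1.1), $R(x)=\sigma(x)^{-3}W(-\delta(x))$. The residue formula for integration over a projective bundle turns our integral into
$$\operatorname{Res}_0\Bigl(\int_{(\mathbb P^1)^{j+1+2i}}\prod_sR(x-u_s)\Bigr)\frac{F(\wp)}{R^{i+1}}\,dx
=-\operatorname{Res}_0\,(-R')^j\Bigl(\frac{R''}R\Bigr)^iF(\wp)\frac{dR}R .$$
We have $R''/R=12\wp$. The other poles of the last differential are at the three half-periods, where $R$ has simple zeros and $-R'=A$. The residue theorem gives the result. ∎

**Proposition 3.5.** *The ring $\mathcal R$ contains $a$, $b$ and $\mathfrak a$.*

*Proof.* A line bundle over a point has genus $a$. A Calabi–Yau threefold has $Z(M,T_M)=\frac12b\int c_3$. The quintic and the bicubic in $\mathbb P^2\times\mathbb P^2$ give $-100b$ and $-81b$, so $b\in\mathcal R$.

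In Lemma 3.4 take $E=(\mathcal O(\ell)\oplus\mathcal O(-\ell))^{\oplus k}$. By (1.1), $P(\ell)P(-\ell)=\sigma(\ell)^2(\wp(\ell)-\wp(w))$. Hence $Z(X,E;\xi)=\operatorname{Tr}A^jB^i(-U)^k$. Proposition 3.3 gives $\mathfrak t\subset\mathcal R$, and Lemma 2.1 applies. ∎

The elements of $\mathcal R$ are differences of genera. We now remove the differences.

**Proposition 3.6.** *Each element of $\mathcal R$ of type $(d,r)$ with $d\ge1$ is the genus of a single anomaly-free holomorphic bundle over a variety.*

*Proof.* The set $\mathcal R^+$ of such genera is closed under sums within a type and under products. We show that it contains positive multiples of $\pm b$, $\pm\phi_{0,1}$, $\pm E_4$ and $\pm E_6$. Together with $a$, these forms generate $J\otimes\mathbb Q$. So for $\phi\in\mathcal R^+$ with $d\ge1$ we then have $-n\phi\in\mathcal R^+$ for some $n\ge1$, and $-\phi=(n-1)\phi-n\phi\in\mathcal R^+$.

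For $\pm b$, use the tangent and cotangent bundles of the quintic.

There are coverings of $\mathbb P^1\times\mathbb P^1$ with $p_1=\pm t_1t_2$. To get them, compose (K), respectively the blow-up of a point, with a self-map of the first factor of degree $\gamma$, respectively $3$. The coverings induced from them have $W(T_\pi)=1$. So an anomaly which is an integral combination of products $t_it_j$ can be cancelled, and this only multiplies $Z$ by a positive integer. The bundles $L\oplus L^{-1}$ over $\mathbb P^1\times\mathbb P^1$ with $L=\mathcal O(1,\pm1)$ have $Z=\mp\phi_{0,1}/6$. This settles $\pm\phi_{0,1}$.

Let $d=4$ or $6$, and $r=0$. Then $Z$ is a fixed non-zero multiple of $E_d\int s_d(T_X)$. Suppose that $p_1(X)$ is an integral polynomial in free classes $u_i$. Induce the symmetrization map $(\mathbb P^1)^d\to\mathbb P^d$ along each $u_i$. This turns $u_i$ into a sum of classes $t_j$ and adds $-(d+1)u_i^k$ to $s_k$ for $k\ge2$. By the preceding paragraph we obtain an anomaly-free variety on which $\int s_d$ has the sign of
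$$\int_X\Bigl(s_d(T_X)-(d+1)\sum u_i^d\Bigr).\tag{3.2}$$
For a quadric, $\int s_d=2(d+2-2^d)$, and (3.2) is negative. It remains to find positive values.

For $d=6$, blow up $\mathbb P^6$ along $\mathbb P^3$, and let $u$ be the class of the projection to $\mathbb P^2$. Then $s_k=4h^k+3u^k+(h-u)^k$, with $u^3=0$ and $h^6=h^5u=h^4u^2=1$. So (3.2) equals $14-7>0$.

For $d=4$, blow up the quadric along a plane, and let $u$ be the class of the projection from this plane to $\mathbb P^2$. Then $s_k=3h^k+3u^k+(h-u)^k-(h+u)^k$, with $u^3=0$ and $h^4=h^3u=2$. So $\int s_4$ rises from $-20$ to $-10$. The fibre product over the quadric of four general translates of this blow-up has $\int s_4=20$, and (3.2) equals $20-5\cdot2>0$. ∎

## §4. Cyclic cubes and the forms $a^2\Delta$ and $\Delta^3$

Up to a power of $2$ and a sign, $\Delta$ is the product of the three values of $A$. To realize such a product we take a quotient of the cube of a variety. Permutation orbifolds are used for a related purpose in conformal field theory [AKL]. We first need an integral formula for direct images; compare [FM] for unramified coverings.

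**Lemma 4.1.** *Let $\pi:\widetilde X\to X$ be a cyclic triple covering of varieties, obtained by extracting a cube root $s$ of a section of a line bundle $\mathcal H^{-3}$ with smooth zero divisor. Put $h=c_1(\mathcal H)$. For a bundle $F$ of rank $\rho$ on $\widetilde X$ we have, in integral cohomology,*
$$c_1(\pi_*F)=\pi_*c_1(F)+3\rho h,\qquad p_1(\pi_*F)=\pi_*p_1(F)+2h\,\pi_*c_1(F)+5\rho h^2 .$$

*Proof.* We have $\pi_*\mathcal O=\mathcal O\oplus\mathcal H\oplus\mathcal H^2$. The first identity is the usual formula for the determinant of a direct image.

Let $\partial(F)$ be the left side of the second identity minus its right side. It is additive, and it vanishes on $\mathcal O$ and on $\pi^*\mathcal H$. It also vanishes on classes supported in codimension at least $2$, since for them $c_1=0$ and $p_1$ is twice the cycle class of codimension $2$. Modulo such classes, $F\equiv\det F+\rho-1$ and $LL'\equiv L+L'-1$ for line bundles. So $\partial(F)=\partial(\det F)$, and $\partial$ is a homomorphism on $\operatorname{Pic}\widetilde X$. It is invariant under the covering transformation $g:s\mapsto\zeta s$, where $\zeta=e^{2\pi i/3}$.

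For a line bundle $L$ of class $\ell$, the map $f\wedge f'\mapsto f\,g^*f'-f'\,g^*f$ is an isomorphism
$$\wedge^2\pi_*L\cong\pi_*(L\otimes g^*L\otimes\pi^*\mathcal H),$$
because locally it sends $s^i\wedge s^j$ to $(\zeta^j-\zeta^i)s^{i+j}$. We compute $p_1$ of both sides. We use $p_1(\wedge^2V)=p_1(V)+c_1(V)^2$ for $V$ of rank $3$, and $(\pi_*\ell)^2=\pi_*(\ell^2)+2\pi_*(\ell\,g^*\ell)$. Both results equal
$$\pi_*(\ell^2)+(\pi_*\ell)^2+8h\,\pi_*\ell+14h^2,$$
with the extra term $\partial(L)$ on the left and $2\partial(L)$ on the right. So $\partial(L)=0$. ∎

**Proposition 4.2.** *Let $N$ be a variety of dimension $n\ge4$, and let $L$ be a line bundle of class $\ell$ with $p_1(N)=8\ell^2$. Let $L_i$, $\ell_i$ be the pull-backs from the factors of $N^3$. Put*
$$I(N)=\frac13\int_{N^3}W(T_{N^3})\prod_{i<i'}\sigma(\ell_i+\ell_{i'})^2\sigma(\ell_i-\ell_{i'})^2 .$$
*If $j\ge0$ and $j\equiv n-1\bmod3$, then $a^{2j}I(N)\in\mathcal R_{(3)}$.*

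*Proof.* **Step 1: a resolution.** Let $G=\langle g\rangle$ permute the factors of $N^3$ cyclically. Near a point of the small diagonal, choose three $n$-tuples of coordinates $x_0,x_1,x_2$ on which $g$ acts by $1,\zeta,\zeta^2$. Give them the weights $0,4,5$. Every $\zeta$-eigenfunction has weighted order at least $4$, and every $\zeta^2$-eigenfunction has order at least $5$. So the ideals $\mathcal I_k$ of functions of weighted order at least $k$ do not depend on the coordinates.

Let $\widetilde{\mathcal M}=[\widetilde{\mathcal U}/\mathbb C^*]$ be the corresponding weighted blow-up of $N^3$. Here $\widetilde{\mathcal U}$ is the open part of $\operatorname{Spec}\bigoplus_{k\in\mathbb Z}\mathcal I_ks^{-k}$ on which the elements of positive degree do not all vanish. Over our chart it has the coordinates
$$x_0,\qquad x_1'=x_1/s^4,\qquad x_2'=x_2/s^5,\qquad s,\qquad\text{with }(x_1',x_2')\ne0,$$
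and $\mathbb C^*$ acts with the weights $0,4,5,-1$.

Lift $g$ by $s\mapsto\zeta s$. Then $g$ fixes $x_0,x_1',x_2'$, so $\widetilde{\mathcal U}/G$ is smooth. Put $\mathcal M=[(\widetilde{\mathcal U}/G)/\mathbb C^*]$. This is a smooth Deligne–Mumford stack with projective coarse space, and its stabilizers have order $1$, $4$ or $5$. The map $\pi:\widetilde{\mathcal M}\to\mathcal M$ extracts the cube root $s$ of a section of $\mathcal H^{-3}$, where $\mathcal H$ is the line bundle of weight $1$. Let $D$ and $\widetilde D$ be its branch and ramification divisors, and put $h=c_1(\mathcal H)$.

Let $\Omega_1$ be the pull-back to $\widetilde{\mathcal M}$ of the cotangent bundle of the first factor. Put $\mathcal F_k=\pi_*\Omega_1\otimes\mathcal H^{-k}$. This is the sheaf of $G$-invariant sections of $s^{-k}\Omega_{N^3}$. The sheaves $\mathcal F_2$, $\mathcal F_3$, $\mathcal F_5$ and $\Omega_{\mathcal M}(\log D)$ have local bases $s^{k_0}dx_0,\ s^{k_1}dx_1,\ s^{k_2}dx_2$, with the respective exponents
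$$(0,-1,-2),\qquad(-3,-1,-2),\qquad(-3,-4,-5),\qquad(0,-4,-5).$$
So $\Omega_{\mathcal M}(\log D)$ and $\mathcal F_3$ have intersection $\mathcal F_2$ and sum $\mathcal F_5$. In $K$-theory this gives
$$\Omega_{\mathcal M}=\pi_*\Omega_1\cdot(\mathcal H^{-2}-\mathcal H^{-3}+\mathcal H^{-5})+\mathcal H^3-1.\tag{4.1}$$

**Step 2: a variety.** The bundle $\mathcal H$ is relatively ample over $N^3/G$. Twist it by a pull-back from $N^3/G$ to get a bundle $\mathcal L$, of class $l$, such that $\mathcal L^m$ comes from a very ample bundle on the coarse space for some power $m$ of $20$. Let $K>3n$, and let $f_1,\dots,f_K$ be general sections of $\mathcal L^m$. In the spirit of [KV], define $X_0$ in the total space of $\mathcal L^{\oplus K}$ by the equations $v_i^m=f_i$.

By Bertini's theorem, $X_0$ and the preimage of $D$ in it are smooth. The $v_i$ have no common zero, and the stabilizers act faithfully on $\mathcal L$. So $X_0$ has trivial stabilizers. It is finite over the coarse space, hence is a variety. Its degree over $\mathcal M$ is $m^K$, and $T_{X_0}=T_{\mathcal M}+K(\mathcal L-\mathcal L^m)$.

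Let $V=\pi_*\bigl(\bigoplus L_1^{\pm1}\otimes L_2^{\pm1}\bigr)$, where the sum runs over the four pairs of signs. It has rank $12$. Put $\kappa=\pi_*c_1(\Omega_1)$. Apply Lemma 4.1 to the base change of $\pi$ to $X_0$. With (4.1) and $p_1(N)=8\ell^2$ it gives, on $X_0$,
$$p_1(T_{\mathcal M})=8\pi_*(\ell_1^2)-6h\kappa+(41n+9)h^2,\qquad p_1(V)=8\pi_*(\ell_1^2)+20h^2,\qquad c_1(V)=12h.$$

For large $K'$, let $X\subset X_0$ be the zero locus of a general section of $V\otimes\mathcal L^{K'}$. Put $E=(\mathcal H\oplus\mathcal H^{-1})^{\oplus j}$. Then
$$p_1(X)-p_1(E)=(41n-11-2j)h^2-6h\kappa-K(m^2-1)l^2-24K'hl-12K'^2l^2 .$$
By the hypothesis on $j$, the first coefficient is $-3\alpha$ for an integer $\alpha$. Since also $3\mid m^2-1$, this class is cancelled by the correction $\xi=\xi_0+\xi_1$, where
$$\xi_0=(\alpha-1)\delta(h)+\delta(h+\kappa)-\delta(\kappa),$$
$$\xi_1=\bigl(\tfrac13K(m^2-1)+4K'^2\bigr)\delta(l)+4K'\bigl(\delta(h+l)-\delta(h)-\delta(l)\bigr).$$
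By Proposition 3.3, $m^{-K}Z(X,E;\xi)\in\mathcal R_{(3)}$.

**Step 3: the limit.** Written as an integral over $\mathcal M$, the form $m^{-K}Z(X,E;\xi)$ is a polynomial in $K$ and $K'$. Let both tend to $0$ $3$-adically through large positive integers. We find that $\mathcal R_{(3)}$ contains
$$\frac{a^{2j}}3\int_{\widetilde{\mathcal M}}c_{12}(V)\,W(T_{\mathcal M}-V+\xi_0)\,\bigl(P(h)P(-h)\bigr)^j.\tag{4.2}$$

For a line bundle $L'$ on $\widetilde{\mathcal M}$, the bundle $\pi^*\pi_*L'$ has a filtration with quotients $g^{i*}L'\otimes\mathcal H^i$, $i=0,1,2$. Take $L'=L_1\otimes L_2^{-1}$. The class $\ell_1-\ell_2$ vanishes on $\widetilde D$, and $h=-[\widetilde D]$, so $(\ell_1-\ell_2)h=0$. Therefore
$$c_3(\pi^*\pi_*L')=(\ell_1-\ell_2)(\ell_2-\ell_3)(\ell_3-\ell_1).$$
This class is a factor of $c_{12}(V)$, and it vanishes on $\widetilde D$. By the Gysin sequence, (4.2) depends only on the restriction of the remaining factors to the complement of $\widetilde D$. There $h=0$, $T_{\mathcal M}=T_{N^3}$, and $V$ is the sum of the twelve bundles $L_i^{\pm1}\otimes L_{i'}^{\pm1}$ with $i<i'$. So (4.2) equals $a^{2j}I(N)$. ∎

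**Corollary 4.3.** *The ring $\mathcal R$ contains $a^2\Delta$ and $\Delta^3$.*

*Proof.* Let $k\ge1$. Take the variety of Lemma 3.4 with the parameters $(0,k-1,4)$. Apply Proposition 3.3 to it, with $p=3$ and $E=(\mathcal O(\ell)\oplus\mathcal O(-\ell))^{\oplus4}$. We get coverings $N$ of dimension $4k+4$ and of degrees $\mu$ prime to $3$, with $p_1(N)=8\ell^2$ and
$$\mu^{-1}\int_NW(T_N)\,\sigma(\ell)^8F(\wp(\ell))\longrightarrow\operatorname{Tr}\bigl(A^{k-1}F(e)\bigr)\qquad(\deg F\le4).$$
By (1.1), the product in $I(N)$ is $\prod_i\sigma(\ell_i)^8\prod_{i<i'}(\wp(\ell_i)-\wp(\ell_{i'}))^2$. The second factor has degree $4$ in each $\wp(\ell_i)$. Moreover $\prod_{i<i'}(e_i-e_{i'})^2=\Delta/16$, and the product of the three values of $A$ is $-\Delta/16$. Only the six permutations of $(e_1,e_2,e_3)$ contribute to the triple trace. So
$$\mu^{-3}I(N)\longrightarrow(-1)^{k-1}\,2\,(\Delta/16)^k .$$
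By Proposition 4.2, $a^{2j}\Delta^k\in\mathcal R_{(3)}$ whenever $j\equiv k\bmod3$. Since $3J\subset\mathfrak a\subset\mathcal R$, these forms lie in $\mathcal R$. ∎

## §5. The obstruction at the prime 3

We use three known facts about the spectrum $tmf$ of topological modular forms, localized at $3$.

* The Witten genus is induced by a map of ring spectra $MString\to tmf$ [AHR].
* The odd homotopy groups of $tmf$ are torsion. In even degrees, torsion occurs only in degrees $10,20,30,40$ modulo $72$ [B].
* If $3\nmid k$, then $\Delta^k$ is not in the image of $\pi_{24k}tmf$ [H, Proposition 4.6], [B].

**Proposition 5.1.** *An exceptional monomial is not the genus of an anomaly-free bundle over a compact complex manifold.*

*Proof.* Suppose that $Z(M,E)=a^ib^j\Delta^k$ is exceptional. We use a geometric form of the construction of [AFG]. Let $L=\mathcal O(1)$ on $\mathbb P^i$, with class $h$. Let $Y\subset M\times\mathbb P^i$ be the zero locus of a transversal smooth section of $E\otimes L$. It has real dimension $24k$. The virtual bundle
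$$T'=T_Y-(i+1-r)L=T_M-E\otimes L+rL-1$$
has $p_1(T')=0$ in integral cohomology. At the prime $3$, the space $BString$ is the fibre of $p_1:BSO\to K(\mathbb Z,4)$. So $Y$ defines a class $\beta\in tmf_{24k}(\mathrm{Th})$, where $\mathrm{Th}$ is the Thom spectrum of $(r-i-1)(L-1)$ over $\mathbb P^i$. This spectrum has one cell in each dimension $0,2,\dots,2i$.

Rationally, the component of $\beta$ on the cell of dimension $2m$ is
$$\int_YW(T')\,h^m=\int_{\mathbb P^i}h^m\Bigl(\frac h{\sigma(h)}\Bigr)^r\int_MW(T_M)\prod_{s=1}^r\sigma(h+x_s).$$
This is the coefficient of $w^{i-m}$ in
$$w^rZ(M,E)/a^r=w^r(-\wp'(w))^j\Delta^k=2^j\Delta^kw^i+\cdots .$$
So it is $2^j\Delta^k$ for $m=0$ and zero for $m>0$.

For $1\le m\le i$, the degree $24k-2m$ is congruent to $22$, $42$, $44$ or $46$ modulo $72$. Thus $\pi_{24k-2m}tmf$ has no torsion. In the Atiyah–Hirzebruch spectral sequence of $\mathrm{Th}/S^0$, the differentials into these groups come from torsion groups, so they vanish. Hence $tmf_{24k}(\mathrm{Th}/S^0)$ has no torsion, and $\beta$ maps to zero in it. So $\beta$ comes from an element of $\pi_{24k}tmf$ with modular form $2^j\Delta^k$. This is impossible because $3\nmid k$. ∎

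*Proof of Theorem 1.3.* Proposition 3.5 and Corollary 4.3 give $\mathcal S\subset\mathcal R$. With Proposition 3.6 this shows that (3) implies (2). Clearly (2) implies (1).

The ring $J/\mathfrak a$ is spanned over $\mathbb Z/3$ by the monomials $a^ib^j\Delta^k$. So if $\phi\notin\mathcal S$, there is an exceptional monomial $\mu$ of the same type, and $\mu=n\phi+\psi$ with $n\in\{1,2\}$ and $\psi\in\mathcal S$. If $\phi$ satisfied (1), a disjoint union would have genus $\mu$, contrary to Proposition 5.1. Thus (1) implies (3). The same proposition shows that no exceptional monomial lies in $\mathcal S$, which gives the statement on the index. ∎

**Questions.** We do not know which forms remain if $M$ is required to be connected, or to be projective and spin. Proposition 5.1 uses the equality $p_1(E)=p_1(M)$ over $\mathbb Z$. We do not know whether $\Delta$ is the Witten genus of a projective manifold whose class $p_1$ is torsion.

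## References

[AFG] M. Ando, C. French, N. Ganter, *The Jacobi orientation and the two-variable elliptic genus*, Algebr. Geom. Topol. **8** (2008), 493–539.

[AHR] M. Ando, M. Hopkins, C. Rezk, *Multiplicative orientations of KO-theory and of the spectrum of topological modular forms*, preprint (2010).

[AKL] J. Albert, J. Kaidi, Y.-H. Lin, *Topological modularity of Supermoonshine*, arXiv:2210.14923.

[B] T. Bauer, *Computation of the homotopy of the spectrum tmf*, Geom. Topol. Monogr. **13** (2008), 11–40.

[BG] S. Bloch, D. Gieseker, *The positivity of the Chern classes of an ample vector bundle*, Invent. Math. **12** (1971), 112–117.

[BM] T. Bauer, L. Meier, *Topological Jacobi forms*, arXiv:2508.08010.

[BY] T. Bauer, M. Yamashita, *The U(1)-topological elliptic genus is surjective*, arXiv:2604.22949.

[CH] Q. Chen, F. Han, *Witten genus and string complete intersections*, arXiv:math/0612055.

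[D] S. Devalapurkar, *The Ando–Hopkins–Rezk orientation is surjective*, preprint (2019).

[FM] W. Fulton, R. MacPherson, *Characteristic classes of direct image bundles for covering maps*, Ann. of Math. **125** (1987), 1–92.

[G] V. Gritsenko, *Complex vector bundles and Jacobi forms*, arXiv:math/9906191.

[GW] V. Gritsenko, H. Wang, *Graded rings of integral Jacobi forms*, arXiv:1810.09392.

[H] M. Hopkins, *Algebraic topology and modular forms*, Proc. ICM (Beijing, 2002), Vol. I, 291–317.

[Kl] S. Kleiman, *The transversality of a general translate*, Compositio Math. **28** (1974), 287–297.

[Ko] K. Kodaira, *A certain type of irregular algebraic surfaces*, J. Analyse Math. **19** (1967), 207–215.

[Kr] I. Krichever, *Generalized elliptic genera and Baker–Akhiezer functions*, Mat. Zametki **47** (1990), 34–45.

[KV] A. Kresch, A. Vistoli, *On coverings of Deligne–Mumford stacks and surjectivity of the Brauer map*, Bull. London Math. Soc. **36** (2004), 188–192.

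[LY] Y.-H. Lin, M. Yamashita, *Topological elliptic genera I*, arXiv:2412.02298.

[St] R. Stong, *Notes on cobordism theory*, Princeton Univ. Press, 1968.

[T] B. Totaro, *Chern numbers for singular varieties and elliptic homology*, Ann. of Math. **151** (2000), 757–791.
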